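\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sh}{sh}

\title{The Minimal Size of Irreducible Subcube Partitions\\ over Every Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A partition of $\{0,\dots,q-1\}^n$ into subcubes is \emph{irreducible} if no proper subcube is a union of two or more parts, and \emph{tight} if every coordinate is fixed by some part.

We prove that for all $q \ge 2$ and $n \ge 3$, the minimal size of a tight irreducible subcube partition is $(n-1)q(q-1)+1$. This confirms a conjecture of Filmus, Hirsch, Kurz, Ihringer, Riazanov, Smal and Vinyals. The binary case was settled recently by a different method. For $q \ge 3$, the previous general lower bound was $(q-1)n+1$.

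We also derive a conjecture of Kullmann and Zhao: a nonsingular unsatisfiable hitting formula of deficiency $k \ge 2$ has at most $4k-5$ variables.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $\Sigma = \{0,\dots,q-1\}$, where $q \ge 2$. A \emph{subcube} of $\Sigma^n$ is obtained by \emph{fixing} the values of some coordinates and leaving the others \emph{free}. A \emph{subcube partition} of length $n$ divides $\Sigma^n$ into subcubes, called \emph{parts}, and its \emph{size} is the number of parts. Writing stars for free coordinates, the following is a subcube partition with $q = n = 3$:
\[
 {*}00, \qquad 01{*},\ 02{*},\ 001,\ 002, \qquad 1{*}1,\ 1{*}2,\ 110,\ 120, \qquad 2{*}1,\ 2{*}2,\ 210,\ 220.
\]
It is \emph{tight}: each coordinate is fixed by at least one part. It is also \emph{irreducible}: apart from $\Sigma^n$, no subcube is a union of two or more parts.

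How few parts can a tight irreducible subcube partition have? Filmus et al.~\cite{FHK} constructed examples of size $(n-1)q(q-1)+1$, and conjectured that these are optimal. We prove their conjecture for all lengths and all alphabets.

\begin{theorem} \label{thm:main}
For all $q \ge 2$ and $n \ge 3$, the minimal size of a tight irreducible subcube partition of $\Sigma^n$ is
\[
 (n-1)q(q-1)+1.
\]
\end{theorem}

The proof uses three results of~\cite[Sections 3.2.1--3.2.2]{FHK}, each valid for all $q \ge 2$:
\begin{itemize}
\item Tight irreducible subcube partitions of the stated size exist for all $n \ge 3$.
\item There is no tight irreducible subcube partition of length $2$.
\item Theorem~\ref{thm:main} holds for $n = 3$.
\end{itemize}
Everything else is proved below.

The lower bound is by induction on $n$. We would like to restrict the partition to a growing sequence of subcubes, finding $q(q-1)$ new parts for each coordinate that we free. The difficulty is that the restrictions need not be irreducible. We therefore work with a weaker property. A partition is \emph{balanced} if any way of merging parts into subcubes, short of merging everything, costs at least $q(q-1)$ parts for each coordinate that is no longer fixed by any part.

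Section~\ref{sec:blocks} collects elementary facts. In Section~\ref{sec:balanced} we use the induction hypothesis to show that the cheapest ways of merging parts are compatible with each other, with one explicit exception. In Section~\ref{sec:lower-bound} we take a largest balanced proper restriction of a counterexample, and use this compatibility to reach a contradiction.

Finally, Section~\ref{sec:regular} determines the maximal length of a regular binary subcube partition of given deficiency, as conjectured by Kullmann and Zhao~\cite{KZ16}. This application only needs the case $q = 2$ of Theorem~\ref{thm:main}.

\subsection*{Background}

Binary subcube partitions are the same as unsatisfiable hitting formulas. Irreducibility goes back to work of Korec~\cite{Korec} and of Berger, Felzenbaum and Fraenkel~\cite{BFF} on disjoint covering systems. Kullmann and Zhao~\cite{KZ16} developed it for formulas, and Peitl and Szeider~\cite{PS} enumerated small examples.

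For $q = 2$, Tarsi's lemma~\cite{AL} gives the lower bound $n+1$, and Kullmann and Zhao~\cite{KZ16} obtained $n+3$ for $n \ge 4$. The closest earlier work is a recent note communicated by Filmus~\cite{F26}, which proves the optimal binary bound $2n-1$. It orders the coordinates so that each of them, other than the first and the last, increases the rank of a certain projection matrix by at least $2$. Our argument does not use ranks, and gives another proof of this bound.

For $q \ge 3$, Filmus et al.~\cite{FHK} proved the lower bound $(q-1)n+1$, which does not require irreducibility; Tarannikov~\cite{Tar} extended it to partitions into affine subspaces. Beyond $n = 3$, the conjectured value had been verified by computer for $n = 4$, $q \le 6$ and for $n = 5$, $q = 3$~\cite{FHK}.

The idea of enlarging a maximal well-behaved substructure is borrowed from the theory of indecomposable graphs, as in Ehrenfeucht and Rozenberg~\cite{ER} and Schmerl and Trotter~\cite{ST}. Our blocks play the role of modules in that theory.

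\section{Blocks and coarsenings}
\label{sec:blocks}

Throughout the paper,
\[
 r = q-1, \qquad Q = q(q-1).
\]
It will be convenient to allow subcube partitions of an arbitrary subcube $K$.

\begin{definition}[Mentioning, restriction, slicing]
Let $G$ be a subcube partition of $K$. It \emph{mentions} a free coordinate of $K$ if some part fixes it. We write $V(G)$ for the set of mentioned coordinates.

For a subcube $L \subseteq K$, the \emph{restriction} $G_L$ consists of the non-empty intersections of parts with $L$.

The \emph{slicing} of $K$ by a free coordinate $a$ is the partition of $K$ into $q$ \emph{slices} according to the value of $a$.
\end{definition}

A \emph{line} is a subcube with one free coordinate, its \emph{direction}. A line is either contained in a part, or \emph{split}: its points lie in $q$ different parts, all of which fix its direction. We often use the following consequence: whether the part containing a point $z$ fixes a coordinate $y$ does not depend on $z_y$.

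\begin{lemma} \label{lem:basic}
\begin{enumerate}[(a)]
\item The size of a subcube partition is $1$ modulo $r$. If it exceeds $1$ then it is at least $q$, with equality only for slicings.
\item If $U$ is a disjoint union of fewer than $q$ subcubes, then every subcube contained in $U$ lies in one of them.
\item Let $R$ be irreducible, of size larger than $1$, and not a slicing. Then every coordinate in $V(R)$ is free in some part, and every part fixes at least two coordinates in $V(R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The number of points in any subcube is $1$ modulo $r$, which gives the congruence. A partition with more than one part has a split line. If the $q$ parts meeting this line are all the parts, then they are slices. This proves~(a). For~(b), apply (a) to the induced partition of the subcube.

If all parts of $R$ fix $a \in V(R)$, then the slices by $a$ are unions of parts, and so they are parts. If some part fixes only $a$, then all other parts must fix $a$ in order to be disjoint from it. This proves~(c).
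\end{proof}

\begin{definition}[Block, coarsening, root]
Let $G$ be a subcube partition of $K$. A \emph{block} is a subcube which is a union of parts. It is \emph{proper} if it differs from $K$. Two blocks \emph{overlap} if they intersect and neither contains the other.

A \emph{coarsening} of $G$ is a partition of $K$ into blocks, called its \emph{cells}. It is \emph{nontrivial} if it has at least two cells. A \emph{root} of $G$ is an irreducible nontrivial coarsening.
\end{definition}

A non-empty intersection of blocks is a block, and every coarsening $H$ of $G$ satisfies $V(H) \subseteq V(G)$. If $|G| > 1$, then for any collection of disjoint proper blocks there is a root in which each of them lies within a cell. Indeed, merge each of these blocks into a single part, and take a nontrivial coarsening of the result with the fewest cells.

\begin{lemma} \label{lem:interior}
Let $H$ be a coarsening of a subcube partition $G$ of $K$. For a subcube $L \subseteq K$, put $\iota(L) = |G_L| - |H_L|$. If $L_1,L_2 \subseteq K$ are intersecting subcubes, then
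\[
 \iota(K) \ge \iota(L_1) + \iota(L_2) - \iota(L_1 \cap L_2).
\]
In particular, $\iota(K) \ge \iota(L)$ for every subcube $L \subseteq K$.
\end{lemma}
\begin{proof}
Choose $o \in L_1 \cap L_2$. For a subcube $f$, let $o_f \in f$ be the point which agrees with $o$ on the free coordinates of $f$. A subcube $L \ni o$ meets $f$ if and only if $o_f \in L$. Each cell $N$ contains exactly one part $f$ with $o_f = o_N$. Hence $\iota(L)$ counts the remaining parts $f$ for which $o_f \in L$, and the inequality follows by inclusion--exclusion.
\end{proof}

We will also need the following refinement of a special case of Tarsi's lemma.

\begin{lemma} \label{lem:tarsi}
Suppose that one part of a subcube partition of $\Sigma^k$ is a point $\beta$ with no zero coordinates. Then at least $rk$ parts avoid the origin, and at least $r(k-1)$ of these contain a point with a zero coordinate.
\end{lemma}
\begin{proof}
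For each coordinate $y$, among the points whose part fixes $y$, choose a point $z^y$ with the fewest non-zero coordinates. Its $y$'th coordinate is $0$. For $c \ne 0$, let $z^{y,c}$ result from changing this coordinate to $c$, and let $f^{y,c}$ be the part containing $z^{y,c}$. This part fixes $y$, and so avoids the origin. By minimality, it fixes all non-zero coordinates of $z^{y,c}$, and so it determines this point.

Suppose that $f^{y,c} = f^{y',c'}$ with $y \ne y'$. Set both coordinates $y,y'$ of $z^{y,c} = z^{y',c'}$ to zero. By minimality, the part containing the resulting point leaves both $y$ and $y'$ free. It therefore contains $z^{y,c}$, which is impossible. Thus we have found $rk$ different parts.

Similarly, if both $z^y$ and $z^{y'}$ had $k-1$ non-zero coordinates, then setting the coordinates $y,y'$ of $\beta$ to zero would give a point in the same part as $\beta$. Hence for all but at most one $y$, the points $z^{y,c}$ have a zero coordinate.
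\end{proof}

\section{Balanced partitions}
\label{sec:balanced}

In this section and the next one, we fix $n \ge 4$ and assume that Theorem~\ref{thm:main} holds for smaller lengths. After deleting the coordinates that it does not mention, an irreducible partition becomes tight. Therefore every irreducible $R$ with $1 \le |V(R)| < n$ satisfies
\begin{equation} \label{eq:induction}
 |R| \ge Q(|V(R)|-1)+1.
\end{equation}

In Sections~\ref{sec:refining} and~\ref{sec:optimal}, $G$ is a subcube partition, with at least two parts, of a subcube $K$ of dimension less than $n$.

\begin{definition}[Optimality, balance]
Let $G$ be a subcube partition of $K$ with $|G| > 1$. For a coarsening $H$, define
\[
 \sigma(H) = |H| - Q|V(H)|, \qquad \delta_G(H) = |G| - |H| - Q(\dim K - |V(H)|).
\]
A nontrivial coarsening is \emph{optimal} if it maximizes $\sigma$ (equivalently, minimizes $\delta_G$) among nontrivial coarsenings.

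The partition $G$ is \emph{balanced} if $\delta_G(H) \ge 0$ for every nontrivial coarsening $H$.
\end{definition}

If $G$ is balanced then $\delta_G(G) = 0$. In this case optimal coarsenings satisfy $\delta_G = 0$, and by Lemma~\ref{lem:basic}(a), all other nontrivial coarsenings satisfy $\delta_G \ge r$.

\subsection{Refining along blocks}
\label{sec:refining}

\begin{lemma} \label{lem:refine}
Let $H$ be a coarsening of $G$, and let $L_1,\dots,L_j$ be disjoint blocks of $G$. For a cell $N \in H$, let $Z(N)$ consist of the coordinates which are free in $N$ and fixed in some $L_i$ meeting $N$. Put $Z = \bigcup_N Z(N)$.

There is a coarsening $H'$ of $G$ which refines $H$, has all non-empty sets $L_i \cap N$ as cells, and satisfies
\[
 \sigma(H') \ge \sigma(H) + r \sum_{N \in H} |Z(N)| - Q\,|Z \setminus V(H)|.
\]
\end{lemma}
\begin{proof}
Start with $H$. As long as some current cell $D$ meets one of the $L_i$ without being contained in it, replace $D$ by a root $R$ of $G_D$ in which each non-empty $L_i \cap D$ lies within a cell. Let $H'$ be the final coarsening. All non-empty sets $L_i \cap N$ are cells of $H'$, and so each coordinate in $Z(N)$ is mentioned by a root used inside $N$.

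Consider a root $R$ used inside $N$, and let $z = |V(R) \cap Z(N)|$. We claim that
\[
 |R| - 1 \ge Q\,|V(R) \setminus Z(N)| + rz.
\]
The coordinates in $V(R)$ which are fixed by a cell containing a non-empty $L_i \cap D$ belong to $Z(N)$. If $R$ is a slicing, then both sides therefore equal $r$. Otherwise $z \ge 2$ by Lemma~\ref{lem:basic}(c), and the claim follows from~\eqref{eq:induction}, since $Q(z-1) \ge rz$.

Let $W$ be the set of coordinates outside $Z$ which are mentioned by some root used in the process. Summing the claim gives
\[
 |H'| - |H| \ge Q|W| + r\sum_N |Z(N)|,
\]
whereas $|V(H')| - |V(H)| \le |W| + |Z \setminus V(H)|$.
\end{proof}

\begin{lemma} \label{lem:overlap}
Suppose that a block $L$ overlaps a cell of an optimal coarsening $H$. Then the cells meeting $L$ are the $q$ slices of some subcube. Moreover, some optimal coarsening strictly refines $H$.
\end{lemma}
\begin{proof}
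Apply Lemma~\ref{lem:refine} to the single block $L$. The overlap shows that $Z \ne \emptyset$ and that $L$ meets more than one cell, hence at least $q$ cells. A coordinate in $Z \setminus V(H)$ belongs to $Z(N)$ for each of these cells $N$. Since $\sigma(H') \le \sigma(H)$, it follows that $Z \cap V(H) = \emptyset$, that $L$ meets exactly $q$ cells, and that $H'$ is optimal.

Let $D$ be obtained from $L$ by freeing the coordinates in $Z$. The cells meeting $L$ lie in $D$ by the definition of $Z$. They cover $D$, since they cover $L$ and leave $Z$ free. By Lemma~\ref{lem:basic}(a), they form a slicing of $D$.
\end{proof}

\subsection{Optimal coarsenings}
\label{sec:optimal}

We start with an observation. If no cell of a nontrivial coarsening $H$ overlaps a cell of a root $R$, then $H$ refines $R$. Otherwise, some cell of $H$ would be a union of several cells of $R$, contradicting the irreducibility of $R$.

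\begin{lemma} \label{lem:root}
Every root of $G$ is refined by an optimal coarsening. Consequently, if some root mentions all free coordinates of $K$, then $G$ is balanced.
\end{lemma}
\begin{proof}
Let $H$ be an optimal coarsening with the most cells. By Lemma~\ref{lem:overlap}, no block overlaps a cell of $H$, and so $H$ refines every root. If some root mentions all free coordinates then so does $H$, and $\delta_G(H) = |G|-|H| \ge 0$.
\end{proof}

\begin{lemma} \label{lem:dichotomy}
One of the following holds.
\begin{enumerate}[(i)]
\item There is a root $P$ which is refined by all optimal coarsenings.
\item There are coordinates $a \ne b$ such that the slicings $P_a,P_b$ by $a,b$ are optimal coarsenings. Every optimal coarsening other than $P_b$ refines $P_a$, and vice versa. Furthermore, every block which leaves $a$ free and fixes $b$ intersects every block which leaves $b$ free and fixes $a$.
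\end{enumerate}
\end{lemma}
\begin{proof}
If no two cells of optimal coarsenings overlap, then the inclusion-maximal ones form a nontrivial coarsening, and any root of it satisfies~(i).

Suppose that $H_1,H_2$ are optimal and have overlapping cells. For any overlapping $N_1 \in H_1$ and $N_2 \in H_2$, Lemma~\ref{lem:overlap} shows that the smallest subcube containing $N_1 \cup N_2$ is sliced by $H_1$ along one coordinate, and by $H_2$ along another, the slices being cells. Call such a subcube a \emph{square}. Different squares are disjoint, and outside the squares, any two cells are nested or disjoint. Let $J$ consist of the squares together with the inclusion-maximal cells outside them, and let $I$ consist of all non-empty intersections of a cell of $H_1$ and a cell of $H_2$.

A square contributes $q^2+1-2q = r^2$ to $|I|+|J|-|H_1|-|H_2|$, and any other cell of $J$ contributes $0$. Also, $V(I) = V(H_1) \cup V(H_2)$ and $V(J) \subseteq V(H_1) \cap V(H_2)$. Therefore
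\[
 \sigma(I) + \sigma(J) > \sigma(H_1) + \sigma(H_2).
\]
By optimality $J$ is trivial, and so $H_1,H_2$ are slicings $P_a,P_b$. The optimal value of $\sigma$ is thus $q-Q$.

No third slicing is a coarsening of $G$, since the common refinement of three slicings has $\sigma = q^3-3Q > q-Q$. The argument above shows that an optimal coarsening with a cell overlapping a cell of $P_a$ is a slicing, and so equals $P_b$. All other optimal coarsenings refine $P_a$. The same holds with $a$ and $b$ exchanged.

Finally, $\sigma(I) = q^2-2Q = q-Q$, so $I$ is optimal. Let $L_1,L_2$ be blocks as in~(ii), and let $Z_1,Z_2$ be their sets of fixed coordinates other than $a,b$ (among the free coordinates of $K$). Each $L_i$ meets $q$ cells of $I$, and exactly one cell meets both. If $L_1,L_2$ were disjoint then $Z_1 \cap Z_2 \ne \emptyset$, and in Lemma~\ref{lem:refine}, applied to $I$, we would have
\[
 \sum_{N \in I} |Z(N)| = r|Z_1| + r|Z_2| + |Z_1 \cup Z_2| > q\,|Z_1 \cup Z_2|.
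\]
This contradicts the optimality of $I$.
\end{proof}

\subsection{A first balanced restriction}

\begin{lemma} \label{lem:start}
Every tight irreducible subcube partition $F$ of $\Sigma^n$ has a balanced restriction to a subcube of dimension $2$ or $3$.
\end{lemma}
\begin{proof}
The partition of a two-dimensional subcube into points is balanced: a nontrivial coarsening which misses a coordinate is a slicing, and $q^2-q = Q$. We can therefore assume that no two-dimensional restriction of $F$ consists of points.

Choose a coordinate $a$, and let $U$ be the union of the parts fixing $a$. By Lemma~\ref{lem:basic}(c), $U \ne \Sigma^n$. For $z \in U$, let $D(z)$ be the set of directions of the lines through $z$ which lie in $U$. Note that $a \in D(z)$.

Suppose that $D$ is constant along every line contained in $U$. For any $z \in U$, the subcube through $z$ with free coordinates $D(z)$ then lies in $U$, and contains every part that meets it. It is thus a proper block with at least $q$ parts, which is impossible.

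Hence there are points $z,z'$ on a line in $U$, of direction $y$ say, and a coordinate $b \in D(z) \setminus D(z')$. The coordinates $a,y,b$ are distinct. Let $K$ be the subcube through $z$ with these three free coordinates. Since $K \not\subseteq U$, some part meeting $K$ leaves $a$ free. The subcube through $z$ with free coordinates $a,y$ lies in $U$ and is not partitioned into points, so some part meeting $K$ leaves $y$ free. The same holds for $b$. Consequently, a root of $F_K$ is not a slicing. It cannot mention exactly two coordinates, so it mentions all three, and Lemma~\ref{lem:root} applies.
\end{proof}

\section{Lower bound}
\label{sec:lower-bound}

In this section we prove Theorem~\ref{thm:main}. Suppose, for the sake of contradiction, that $F$ is a tight irreducible subcube partition of $\Sigma^n$ with $|F| \le Q(n-1)$.

\subsection{Setup}

Among the subcubes $C \ne \Sigma^n$ for which $G = F_C$ is balanced, choose one of maximal dimension. Let $T$ and $Y$ be its sets of free and fixed coordinates. By Lemma~\ref{lem:start}, $|T| \ge 2$. Renaming symbols, we can assume that $C$ fixes all coordinates in $Y$ to $0$. We identify $C$ with $\Sigma^T$. For a subcube $L \subseteq C$ and a set $E \subseteq Y$, let $L[E]$ be obtained from $L$ by freeing the coordinates in $E$, and put $G^E = F_{C[E]}$. By the choice of $C$,
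\begin{equation} \label{eq:maximal}
 G^E \text{ is not balanced whenever } \emptyset \ne E \subsetneq Y.
\end{equation}

\begin{definition}[Shadow, support, gain]
The \emph{shadow} $\sh(f) \subseteq C$ of a part $f \in F$ is its projection to $T$. Its \emph{support} $\supp(f)$ consists of the coordinates in $Y$ which it fixes to a non-zero value. A part is \emph{old} if its support is empty, and \emph{new} otherwise.

The \emph{gain} $\gamma(E)$ of $E \subseteq Y$ is the number of new parts whose support is contained in $E$.
\end{definition}

A part $f$ meets $L[E]$ if and only if $\sh(f)$ meets $L$ and $\supp(f) \subseteq E$. In particular, $G$ consists of the shadows of the old parts, and $\gamma(E) = |G^E| - |G|$ is a multiple of $r$.

Define the \emph{slack}
\[
 \lambda = |G| - 1 - Q(|T|-1) = \sigma(G) + Q - 1,
\]
which is also a multiple of $r$. Every root $R$ of $G$ satisfies $\sigma(G) \ge \sigma(R) \ge 1-Q$, by balance and~\eqref{eq:induction}. Thus $\lambda \ge 0$, and $\lambda \ge r$ if some slicing is a root. The assumption on $|F|$ becomes
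\begin{equation} \label{eq:counterexample}
 \gamma(Y) \le Q|Y| - \lambda - r.
\end{equation}

We call the root $P$ in Lemma~\ref{lem:dichotomy}(i), or the two roots $P_a,P_b$ in Lemma~\ref{lem:dichotomy}(ii), \emph{admissible}. Thus every optimal coarsening of $G$ either refines a given admissible root or is a slicing. A subcube of $C$ \emph{crosses} a coarsening of $G$ if it is not contained in one of its cells.

\begin{lemma} \label{lem:no-slack}
If $\lambda = 0$ then alternative~(i) of Lemma~\ref{lem:dichotomy} holds, $P$ is not a slicing, and no proper block of $G$ crosses $P$.
\end{lemma}
\begin{proof}
No slicing is a root, which rules out alternative~(ii). All roots are optimal, and so refine $P$. Every proper block lies in a cell of some root.
\end{proof}

\subsection{Consequences of maximality}

\begin{definition}[Open, closed, critical]
A coordinate in $Y$ is \emph{open} if some old part leaves it free, and \emph{closed} otherwise.

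A non-empty set $E$ of open coordinates is \emph{critical} if $\gamma(E) = Q|E|-r$.
\end{definition}

Let $H$ be a coarsening of $G^E$, and let $E' = E \setminus V(H)$. All cells of $H$ meet $C[E \setminus E']$, so Lemma~\ref{lem:interior} gives
\[
 |G^E| - |H| \ge \gamma(E) - \gamma(E \setminus E') + |G| - |H_C|.
\]
Since $V(H_C) \subseteq V(H)$, we deduce that
\begin{equation} \label{eq:key}
 \delta_{G^E}(H) \ge \delta_G(H_C) + \gamma(E) - \gamma(E \setminus E') - Q|E'|.
\end{equation}
If all coordinates in $E$ are open, then the only block of $G^E$ containing $C$ is $C[E]$. In this case, if $H$ is nontrivial then so is $H_C$, and so $\delta_G(H_C) \ge 0$.

\begin{lemma} \label{lem:open}
\begin{enumerate}[(a)]
\item Every non-empty set $E$ of open coordinates satisfies $\gamma(E) \le Q|E|-r$.
\item If $E \ne Y$ is critical, then some optimal coarsening of $G$ is not crossed by the shadow of any part whose support is contained in $E$.
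\end{enumerate}
\end{lemma}
\begin{proof}
Let $E$ be an inclusion-minimal counterexample to~(a). Then $\gamma(E) \ge Q|E|$, and $E \ne Y$ by~\eqref{eq:counterexample}. Minimality gives $\gamma(E) - \gamma(E \setminus E') \ge Q|E'|$ for all $E' \subseteq E$. By~\eqref{eq:key}, $G^E$ is balanced, contradicting~\eqref{eq:maximal}.

For~(b), use~\eqref{eq:maximal} to find a nontrivial coarsening $H$ with $\delta_{G^E}(H) < 0$. By~(a), the right-hand side of~\eqref{eq:key} is non-negative unless $E' = E$, in which case it equals $\delta_G(H_C) - r$. Hence $H$ mentions no coordinate in $E$, and $H_C$ is the required optimal coarsening.
\end{proof}

The next lemma deals with closed coordinates.

\begin{lemma} \label{lem:closed}
Let $x$ be a closed coordinate.
\begin{enumerate}[(a)]
\item If $\gamma(\{x\}) \ge Q$, then $\gamma(\{x\}) = Q$ and $\lambda = 0$.
\item If a part leaves $x$ free and its support consists of open coordinates, then its support is $Y \setminus \{x\}$.
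\end{enumerate}
\end{lemma}
\begin{proof}
We first observe that if a coarsening $H$ of $G^E$ mentions all of $E$ and some coordinate in $T$, then $\delta_{G^E}(H) \ge 0$. Indeed,
\[
 |G^E| - |H| \ge |G| - |H_C| \ge Q\,|T \setminus V(H)|,
\]
where the second inequality follows from balance if $H_C$ is nontrivial, and from $\lambda \ge 0$ otherwise.

If (a) fails then $\gamma(\{x\}) \ge Q$ and $\gamma(\{x\}) + \lambda \ge Q+r$. By~\eqref{eq:counterexample}, $Y \ne \{x\}$. Let $H$ be a nontrivial coarsening of $G^{\{x\}}$. If $H$ does not mention $x$, then $H_C$ is nontrivial and~\eqref{eq:key} gives $\delta(H) \ge 0$. If it mentions $x$ and another coordinate, then the observation applies. Otherwise it is the slicing by $x$, and $\delta(H) = \gamma(\{x\}) + \lambda - Q - r \ge 0$. This contradicts~\eqref{eq:maximal}.

For~(b), let $f$ be the part, let $E = \supp(f) \cup \{x\}$, and let $R$ be a root of $G^E$. A block of $G^E$ containing $C$ leaves $\supp(f)$ free, so it meets $f$, and so it leaves $x$ free as well. Hence no cell of $R$ contains $C$, and $R$ mentions a coordinate in $T$.

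Let $E^* = E \cap V(R)$. If $E^* = \emptyset$ then $R_C$ is a root of $G$, and since $x$ is closed, $\gamma(\{x\}) \ge r|R|$. Either $|R| > q$, or $R$ is a slicing and $\lambda \ge r$. Both options contradict~(a), so $E^* \ne \emptyset$.

If $E \ne Y$, then Lemma~\ref{lem:root} gives an optimal coarsening of $G^{E^*}$ refining the root $R_{C[E^*]}$. It mentions all of $E^*$ and a coordinate in $T$. By the observation $G^{E^*}$ is balanced, contradicting~\eqref{eq:maximal}.
\end{proof}

\subsection{Two sources of critical sets}

The first source is the induction hypothesis, applied above a line.

\begin{lemma} \label{lem:line}
Let $\ell \subseteq C$ be a split line of direction $a$, and let $D \subseteq Y$. Suppose that some part meeting $\ell[D]$ leaves $a$ free, and that no proper block of $F_{\ell[D]}$ contains $\ell$. Then $F_{\ell[D]}$ has a root $R$ with $V(R) = E \cup \{a\}$ for some non-empty $E \subseteq D$, and $\gamma(E) \ge Q|E| - r$.

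If all coordinates in $E$ are open, then moreover:
\begin{enumerate}[(a)]
\item $E$ is critical, and $F_{\ell[E]}$ is irreducible and not a slicing.
\item The shadow of every new part with support contained in $E$ meets $\ell$.
\item The shadow of one of these parts is a block of $G$ containing $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R$ be any root. No cell contains $\ell$, so $R$ mentions $a$. Some part leaves $a$ free, so $R$ is not a slicing, and $E = V(R) \setminus \{a\}$ is non-empty. Since $|T| \ge 2$, we can apply~\eqref{eq:induction} and get $|F_{\ell[E]}| \ge |R| \ge Q|E|+1$. Exactly $q$ of the parts meeting $\ell[E]$ are old, and so $\gamma(E) \ge Q|E|-r$.

If the coordinates in $E$ are open, then Lemma~\ref{lem:open}(a) shows that all these inequalities are equalities. This gives (a) and~(b).

By Lemma~\ref{lem:basic}(c), some part $h$ meeting $\ell[E]$ leaves $a$ free. It is new, and $\ell \subseteq \sh(h)$. Suppose that $\sh(h)$ is not a block. Then there is an old part $f$ whose shadow contains points $t \in \sh(h)$ and $u \notin \sh(h)$ differing in a single coordinate $b$. Choose $(t,\beta) \in h \cap C[E]$, and let $g$ be the part containing $(u,\beta)$. Since $g \ne h$, it fixes $b$. If $g$ were old then it would contain $(u,0)$ and so equal $f$, which leaves $b$ free. Thus $g$ is new. However, $g$ and $h$ fix $b$ to different values, so $\sh(g)$ misses $\ell$, contradicting~(b).
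\end{proof}

To describe the second source, let $y$ be an open coordinate, and let $U_y \subsetneq C$ be the union of the shadows of the old parts which fix $y$. For each $c \ne 0$, the shadows of the parts with support $\{y\}$ which fix $y$ to $c$ form a partition of $U_y$. Since $\gamma(\{y\}) < Q$, one of these $r$ partitions has fewer than $q$ members. By Lemma~\ref{lem:basic}(b), its members are the maximal subcubes of $U_y$, and they are proper blocks of $G$.

\begin{definition}[Trap]
The \emph{traps} of an open coordinate $y$ are the maximal subcubes contained in $U_y$.
\end{definition}

Thus $y$ has fewer than $q$ traps, they are disjoint proper blocks, and each of them is the shadow of a part with support $\{y\}$.

\begin{lemma} \label{lem:traps}
If a trap of $x$ overlaps a trap of $y$, then $\{x,y\}$ is critical.
\end{lemma}
\begin{proof}
Note that $x \ne y$. Let $t$ be a common point of the two traps. Let $\ell_1$ be a line through $t$ contained in the trap of $x$ but not in the trap of $y$, and let $\ell_2$ be a line through $t$ contained in the trap of $y$ but not in the trap of $x$. In the two-dimensional subcube spanned by them, call the lines parallel to $\ell_1$ \emph{rows}, and the lines parallel to $\ell_2$ \emph{columns}.

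A trap of $x$ which meets two rows contains a column, and so meets $\ell_1$. This is impossible, since the trap containing $\ell_1$ does not contain $\ell_2$. As there are fewer than $q$ traps, some row avoids $U_x$. Similarly, some column avoids $U_y$. Let $w$ be the common point of this row and this column, let $u$ be the point of $\ell_1$ in this column, and let $v$ be the point of $\ell_2$ in this row. The old part at $u$ leaves $y$ free, the old part at $v$ leaves $x$ free, and the old part at $w$ leaves both free.

We write points of $C[\{x,y\}]$ as $(z,c,d)$, where $z \in C$ and $c,d$ are the values of $x,y$. Call $c \ne 0$ \emph{long} if the line $(\ell_1,c,0)$ lies in a single part. Let $\alpha \ge 1$ be the number of long values. For $c,d \ne 0$, a part containing $(\ell_1,c,0)$ and leaving $y$ free would meet a part containing $(\ell_2,0,d)$ and leaving $x$ free, although the former fixes $x$. Exchanging the roles of $x$ and $y$ if necessary, we can therefore assume that for all long $c$, the part containing $(\ell_1,c,0)$ fixes $y$.

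At least $\alpha + (r-\alpha)q$ parts have support $\{x\}$. We claim that for each $d \ne 0$, at least $\alpha + r$ parts meeting $C[\{x,y\}]$ fix $y$ to $d$.

For long $c$, let $f_c$ be the part containing $(u,c,d)$. It fixes $y$ by our assumption. It also fixes $x$, since $(u,0,d)$ lies in an old part. This gives $\alpha$ different parts. We find $r$ more as follows.
\begin{itemize}
\item If $(\ell_1,c,d)$ is split for some long $c$, take the parts other than $f_c$ which meet it. Their shadows miss $u$.
\item If $(\ell_2,0,d)$ is split, take $r$ of the parts meeting it. None of them fixes $x$ to a non-zero value.
\item Otherwise $f_c$ contains $(\ell_1,c,d)$ for all long $c$, and a single part contains $(\ell_2,0,d)$. The latter part fixes $x$, because $f_c$ fixes $x$ and contains $(t,c,d)$. Hence the parts containing $(v,c,d)$, for $c \ne 0$, fix $x$. They fix $y$ as well, since $(v,c,0)$ lies in an old part. If one of them were $f_c$, then it would contain $(w,c,d)$, which lies in an old part.
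\end{itemize}
Altogether,
\[
 \gamma(\{x,y\}) \ge \alpha + (r-\alpha)q + r(\alpha+r) = 2Q - r,
\]
and Lemma~\ref{lem:open}(a) gives equality.
\end{proof}

\subsection{Crossing a root}

We now come to the main use of the irreducibility of $F$.

\begin{proposition} \label{pro:crossing}
Let $P$ be an admissible root of $G$. There are a critical set $E$ and a part $h$ with $\supp(h) \subseteq E$ whose shadow is a block of $G$ crossing $P$.
\end{proposition}
\begin{proof}
If some trap crosses $P$, let $M$ be an inclusion-minimal such trap, and let $m$ be an open coordinate of which it is a trap. Otherwise, let $M = C$. In the former case it suffices to find a critical set containing $m$, since $M$ is the shadow of a part with support $\{m\}$.

Let $B$ consist of the coordinates in $Y$ which are free in some old part meeting $M$. They are all open, and $m \notin B$. Call a line in $C$ \emph{transversal} if it meets $M$ and is not contained in $M \cap p$ for any cell $p \in P$. Since $M$ is a block, transversal lines are split. We distinguish four cases, assuming in each that the preceding ones do not apply.

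\paragraph{Case 1: some transversal line lies in $U_y$, where $y \in B$}
The line lies in a trap $L$ of $y$, which meets $M$. Since $y \in B$, we have $M \not\subseteq L$. If $L \subsetneq M$ then the line, and so $L$, crosses $P$, contrary to the choice of $M$. Hence $L$ and $M$ overlap. In particular $M \ne C$, and $\{m,y\}$ is critical by Lemma~\ref{lem:traps}.

\medskip

In the remaining cases, every $y \in B$ is free in some part meeting any given transversal line $\ell$. Therefore
\begin{equation} \label{eq:spread}
 \text{for } B \subseteq D \subseteq Y, \text{ every block of } F_{\ell[D]} \text{ containing } \ell \text{ contains } \ell[B].
\end{equation}

\paragraph{Case 2: some part meeting $M[B]$ has a shadow not contained in any $M \cap p$}
This shadow contains a transversal line $\ell$. By~\eqref{eq:spread}, Lemma~\ref{lem:line} applies with $D = B$. It gives a critical set $E \subseteq B$ and a part $h$ with $\supp(h) \subseteq E$ whose shadow is a block containing $\ell$. If $\ell$ crosses $P$ then we are done.

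Otherwise $\ell \not\subseteq M$, and so $M \ne C$. Let $U$ be the set of points in $C[E]$ whose part fixes $m$. For each $c \ne 0$, the parts meeting $C[E \cup \{m\}]$ which fix $m$ to $c$ induce a partition of $U$. Suppose that there are fewer than $q$ of them. By Lemma~\ref{lem:basic}(b), one member of this partition contains $M$, and it is a block of $G^E$. Since $E \subseteq B$, this block leaves $E$ free. It therefore meets $h$, and so contains $\ell$. Thus $\ell \subseteq U_m$. Since $\ell$ meets the trap $M$, it lies in $M$, a contradiction.

Hence $\gamma(E \cup \{m\}) \ge \gamma(E) + Q$, and $E \cup \{m\}$ is critical by Lemma~\ref{lem:open}(a).

\medskip

In the remaining cases, the shadow of every part meeting $M[B]$ lies in some $M \cap p$. Suppose that all these parts fix all coordinates in $Y \setminus B$. Then $M[B]$ is a block of $F$ with more than one part, and so $M = C$ and $B = Y$. For each $p \in P$, the subcube $p[Y]$ is then a proper block of $F$, and so a part. This contradicts tightness.

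Consequently, some part $f$ meeting $M[B]$ leaves some coordinate $x \in Y \setminus B$ free. Choose $t \in \sh(f) \cap M$. Since $M$ crosses $P$, there is a line $\ell \subseteq M$ through $t$ which crosses $P$. Let $a$ be its direction, and let $D = B \cup \{x\}$. By~\eqref{eq:spread}, a block of $F_{\ell[D]}$ containing $\ell$ meets $f$, and so
\begin{equation} \label{eq:generates}
 \text{no proper block of } F_{\ell[D]} \text{ contains } \ell.
\end{equation}

\paragraph{Case 3: $x$ is open}
Since $x \notin B$, we have $M \subseteq U_x$, and so $M$ lies in a trap of $x$. The corresponding part meets $\ell[D]$ and leaves $a$ free. Lemma~\ref{lem:line} gives the required $E$ and $h$.

\paragraph{Case 4: $x$ is closed}
We show that this case is impossible. By Lemma~\ref{lem:closed}(b), $\supp(f) = B = Y \setminus \{x\}$. Applying the same lemma again, \emph{every} part which leaves $x$ free has support $B$. Let $k = |B|$, which is positive since $f$ is new. We write points as $(z,\zeta,c)$, where $z \in C$, $\zeta \in \Sigma^B$, and $c$ is the value of $x$. Let $\beta \in \Sigma^B$ be the values to which $f$ fixes $B$.

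\smallskip

\emph{Suppose first that $\lambda = 0$.} By Lemma~\ref{lem:no-slack}, $M = C$ and $P$ is not a slicing. We count new parts, starting with those whose shadow contains $t$. For each $c \in \Sigma$, Lemma~\ref{lem:tarsi} applies to the restriction of $F$ to $(t,\Sigma^B,c)$. For $c = 0$ it gives $rk$ new parts. For each $c \ne 0$ it gives $r(k-1)+1$ parts whose support does not contain $B$, counting also the part at the origin. These parts must fix $x$ to $c$. In total we have
\[
 rk + r\bigl(r(k-1)+1\bigr) = Q(k-1) + 2r
\]
different new parts.

The cell of $P$ containing $t$ fixes at least two coordinates in $T$. Choose two of them, and let $u$ be any of the $2r$ points obtained from $t$ by changing one of the two. We find $r$ new parts whose shadows contain $u$ but not $t$.
\begin{itemize}
\item If the part containing $(u,\beta,0)$ fixes $x$, take the parts containing $(u,\beta,c)$ for $c \ne 0$. Their shadows miss $t$, since $(t,\beta,c) \in f$.
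\item Otherwise this part has support $B$, and so at least $q$ parts meet $(u,\Sigma^B,0)$, only one of which is old. Since Case~2 does not apply, their shadows lie in the cell of $P$ containing $u$, and so miss $t$.
\end{itemize}
A subcube containing two of the points $u$ also contains $t$, so all these parts are different. Therefore
\[
 \gamma(Y) \ge Q(k-1) + 2r + 2r^2 = Q|Y|,
\]
contradicting~\eqref{eq:counterexample}.

\smallskip

\emph{Suppose next that $\lambda \ge r$.} By Lemma~\ref{lem:closed}(a), $\gamma(\{x\}) < Q$. Hence for some $c \ne 0$, the subcube $(C,0,c)$ meets fewer than $q$ parts, and so lies in a single part $g$. By~\eqref{eq:generates}, Lemma~\ref{lem:line} applies with $D = Y$, and gives a root $R$ and a set $E$. Since $\gamma(E) \ge Q|E|-r$, inequality~\eqref{eq:counterexample} shows that $E \ne Y$. Also $x \in E$, since otherwise the cell of $R$ meeting $g$ would contain $\ell$. We will show that $G^E$ is balanced, contradicting~\eqref{eq:maximal}.

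Since $B \not\subseteq E$, all parts meeting $C[E]$ fix $x$. The slicing by $x$ is thus a root of $G^E$, and by Lemma~\ref{lem:root}, it is refined by an optimal coarsening $H$. Define $\iota$ as in Lemma~\ref{lem:interior}, for $G^E$ and $H$. By Lemma~\ref{lem:root}, $F_{\ell[E]}$ is balanced. Since $H_{\ell[E]}$ is nontrivial,
\[
 |G^E| - |H| \ge \iota(C) - \iota(\ell) + \iota(\ell[E]) \ge \iota(C) - \iota(\ell) + Q\,|(E \cup \{a\}) \setminus V(H)|.
\]
It therefore suffices to prove that
\begin{equation} \label{eq:remaining}
 \iota(C) - \iota(\ell) \ge Q\,|T \setminus (V(H_C) \cup \{a\})|.
\end{equation}
If $\ell$ is split in $H$, then $\iota(\ell) = 0$ and $H_C$ is nontrivial, so~\eqref{eq:remaining} follows from the balance of $G$. Otherwise $\ell$ lies in a cell, $\iota(\ell) = r$, and there are three options.
\begin{itemize}
\item If $H_C$ is trivial, then $\iota(C) = Q(|T|-1) + \lambda \ge Q(|T|-1) + r$.
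\item If $H_C$ is nontrivial and does not mention $a$, then by balance, $\iota(C)$ exceeds the right-hand side of~\eqref{eq:remaining} by at least $Q$.
\item If $H_C$ mentions $a$, then since $\ell$ lies in a cell, $H_C$ is not a slicing and does not refine $P$. As $P$ is admissible, $H_C$ is not optimal, and so $\delta_G(H_C) \ge r$.
\end{itemize}
In each of them, \eqref{eq:remaining} holds.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of the results of~\cite{FHK} quoted in Section~\ref{sec:introduction}, it remains to show that $F$ cannot exist. We treat the two alternatives of Lemma~\ref{lem:dichotomy} for $G$ separately.

\paragraph{One admissible root}
Let $P$ be as in alternative~(i). Since all optimal coarsenings refine $P$, Lemma~\ref{lem:open}(b) implies the following: if a critical set contains the support of a part whose shadow crosses $P$, then it equals $Y$.

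Applying this to Proposition~\ref{pro:crossing}, we see that $Y$ is critical. In particular, all coordinates in $Y$ are open, and $\lambda = 0$ by~\eqref{eq:counterexample}. By Lemma~\ref{lem:no-slack}, no trap crosses $P$, and the part $h$ given by the proposition has shadow $C$.

Choose $t \in C$. Since $P$ is not a slicing, there are two different lines $\ell,\ell'$ through $t$ which cross $P$. Neither lies in a trap, so every $y \in Y$ is free in some part meeting $\ell$, and in some part meeting $\ell'$. Using $h$, we can apply Lemma~\ref{lem:line} to both lines with $D = Y$, and both resulting critical sets equal $Y$. By Lemma~\ref{lem:line}(b), the shadow of every new part meets both $\ell$ and $\ell'$, and so contains $t$.

Let $a$ be the direction of $\ell$, and let $c \ne t_a$. The only part of $F_{\ell[Y]}$ which fixes $a$ to $c$ comes from an old part. Hence the union of all parts of $F_{\ell[Y]}$ which fix $a$ is a subcube, namely the one obtained from this part by freeing $a$. It is a block with at least $q$ parts. By Lemma~\ref{lem:line}(a) and Lemma~\ref{lem:basic}(c), this is impossible.

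\paragraph{Two admissible roots}
Let $P_a,P_b$ be as in alternative~(ii). Then $\lambda = r$, and so $Y$ is not critical, by~\eqref{eq:counterexample}.

Proposition~\ref{pro:crossing}, applied to $P_a$, gives a critical set $E_1$ and a part $h_1$ with $\supp(h_1) \subseteq E_1$ whose shadow is a block leaving $a$ free. The optimal coarsening supplied by Lemma~\ref{lem:open}(b) cannot refine $P_a$, so it is $P_b$. Thus all parts with support contained in $E_1$ fix $b$. Symmetrically, there are a critical set $E_2$ and a part $h_2$ with $\supp(h_2) \subseteq E_2$ whose shadow is a block leaving $b$ free, and all parts with support contained in $E_2$ fix $a$.

Every optimal coarsening is crossed by $\sh(h_1)$ or by $\sh(h_2)$. By Lemma~\ref{lem:open}, $E = E_1 \cup E_2$ is not critical, and so $\gamma(E) \le Q|E| - 2r$. On the other hand,
\[
 \gamma(E) = \gamma(E_1) + \gamma(E_2) - \gamma(E_1 \cap E_2) + \mu,
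\]
where $\mu$ counts the parts whose support is contained in $E$ but in neither $E_1$ nor $E_2$. Using Lemma~\ref{lem:open}(a), we conclude that $E_1 \cap E_2 = \emptyset$ and $\mu = 0$.

By Lemma~\ref{lem:dichotomy}(ii), there is a point $t \in \sh(h_1) \cap \sh(h_2)$. Write points of $C[E]$ as triples in $C \times \Sigma^{E_1} \times \Sigma^{E_2}$, and choose $(t,\beta_1,0) \in h_1$ and $(t,0,\beta_2) \in h_2$. The parts $h_1,h_2$ are different, so one of them, say $h_1$, does not contain $(t,\beta_1,\beta_2)$. Hence $h_1$ fixes some $y \in E_2$.

Let $\ell$ be the line through $t$ of direction $a$, so that $(\ell,\beta_1,0) \subseteq h_1$. For $c \ne 0$, move this line by changing the value of $y$ to $c$. Every part meeting the new line fixes $y$ to $c$. Since $\mu = 0$, its support is contained in $E_2$. Therefore its support is $\{y\}$, and it fixes $a$. This gives $q$ parts with support $\{y\}$ for each $c \ne 0$. Thus $\gamma(\{y\}) \ge Q$, contradicting Lemma~\ref{lem:open}(a).
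\end{proof}

\section{Regular partitions}
\label{sec:regular}

In this section $q = 2$. A subcube partition of $\{0,1\}^n$ is \emph{regular} (or \emph{nonsingular}) if each coordinate is fixed to each of its two values by at least two parts. Its \emph{deficiency} is its size minus $n$.

Kullmann and Zhao~\cite{KZ16} constructed regular subcube partitions of deficiency $k$ and length $4k-5$ for every $k \ge 2$. They conjectured that this length is maximal, which was known for $k = 2$, and proved it for $k = 3$. The general case follows by factoring into irreducible partitions, an approach which they introduced.

\begin{theorem} \label{thm:regular}
A regular subcube partition of length $n \ge 1$ and deficiency $k$ satisfies $n \le 4k-5$.
\end{theorem}
\begin{proof}
Take a root of the partition, and continue recursively inside every cell containing more than one part. We obtain a tree whose nodes are irreducible partitions $R$, and $n+k-1 = \sum_R (|R|-1)$.

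Let $d_y \ge 1$ be the number of nodes mentioning the coordinate $y$, and let $\mathcal{R}$ be the set of nodes which are not slicings. A slicing satisfies $|R|-1 = |V(R)|$. A node in $\mathcal{R}$ satisfies $|V(R)| \ge 3$, and $|R|-1 \ge 2|V(R)|-2$ by Theorem~\ref{thm:main}. Therefore
\begin{equation} \label{eq:deficiency}
 k-1 \ge \sum_{R \in \mathcal{R}} (|V(R)|-2) + \sum_y (d_y-1).
\end{equation}

Let $j$ be the number of nodes which are slicings by a coordinate $y$ with $d_y = 1$. By regularity, each of them has two children, so the tree has at least $j+1$ leaves. Every leaf either belongs to $\mathcal{R}$ or is a slicing by a coordinate $y$ with $d_y \ge 2$. Thus
\[
 j+1 \le |\mathcal{R}| + \sum_{y\colon d_y \ge 2} d_y.
\]
Each of the other $n-j$ coordinates is mentioned by a node in $\mathcal{R}$ or has $d_y \ge 2$. Consequently,
\[
 n+1 \le \sum_{R \in \mathcal{R}} (|V(R)|+1) + \sum_{y\colon d_y \ge 2} (d_y+1) \le 4 \sum_{R \in \mathcal{R}} (|V(R)|-2) + 3 \sum_y (d_y-1).
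\]
By~\eqref{eq:deficiency}, the right-hand side is at most $4(k-1)$.
\end{proof}

\end{document}
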